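# Once Bitten, Twice Prone? Identifying True Contagion in Recurrent Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when the effect of an event on the risk of its own recurrence can be separated from unobserved heterogeneity and unknown time effects. No covariates are used, the heterogeneity distribution is arbitrary, and effects may depend freely on the number and spacing of past events. If effect paths do not depend on the calendar date, the first three events identify the model outside one explicit family, consisting of Pólya processes, time-homogeneous processes and splices of the two. I give the identified set within that family and show that two events do not suffice in general. The occurrence-dependence parameter of Abbring, Chiappori and Pinquet (2003), whose point identification they left open, is always identified. For constant effects I provide a closed-form, root-$n$ consistent estimator that requires no smoothing.

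## 1 Introduction

A driver who has made one insurance claim is unusually likely to make another. Hospital admissions, arrests and job losses cluster in the same way. An event may change subsequent risk, which is known as true contagion or state dependence. It may instead reveal that risk was high all along. These explanations can be indistinguishable: a Poisson process with gamma heterogeneity has the same law as a Pólya process, in which all units are alike and each event raises risk (Lundberg 1940; Feller 1943).

This paper determines how far that ambiguity extends. The log event rate is the sum of a unit effect, a time effect and the dynamic effects of past events, all nonparametric. Proposition 1 gives a necessary and sufficient condition for identification. In particular, the model is identified whenever the positive part of the heterogeneity distribution is neither gamma nor degenerate, however short the observation window. Propositions 2 and 3 treat effects that depend only on the event count, giving identification from two events and a root-$n$ estimator.

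The event-by-event recovery of effects follows Norris Keiller (2026). She restricts event effects to follow parallel paths, anchors each path at impact, and imputes the effects of successive events in turn. Her outcome is distinct from the events, and its untreated trend must be mean independent of the whole event trajectory. Here the outcome is the next event, so every comparison group is selected on the unit effect. I show that comparing hazards at two successive events determines the size of this selection, after which sequential imputation goes through.

The separation of contagion from heterogeneity was studied by Bates and Neyman (1952), Cane (1977), Heckman and Borjas (1980) and Chamberlain (1985). Elbers and Ridder (1982) identify the mixed proportional hazard model using covariates and a finite mean. Honoré (1993) dispenses with both by using repeated spells, but his clock restarts at each event, which excludes common calendar effects. Bonhomme, Dano and Graham (2025) allow lagged duration dependence and feedback with a parametric baseline hazard. Related models of carryover appear in Peña and Hollander (2004) and Çığşar and Lawless (2012).

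The closest work is Abbring, Chiappori and Pinquet (2003), henceforth ACP. They study the intensity $\lambda\beta^{N(t-)}\psi(t)$, in which $\beta<1$ reflects moral hazard in car insurance. Their nonparametric identification results concern the sign of $\beta-1$ and the recovery of the rest of the model when $\beta$ is known. They leave point identification of $\beta$ open, and I know of no subsequent resolution. Proposition 2 settles that question. Proposition 1 replaces $\beta^{N(t-)}$ with an arbitrary positive function of the times elapsed since past events.

Two ingredients have other precedents. The comparison of hazards at impact is related to the cross-ratio of Oakes (1989), and the special behaviour of gamma heterogeneity under selection is familiar from Hougaard (1984). The estimator rests on an identity that holds at each value of the unit effect, in the spirit of Bonhomme (2012).

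Section 2 sets out the environment and Section 3 explains why effects must be restricted. Section 4 gives the main result. Section 5 treats occurrence dependence, Section 6 discusses implementation and Section 7 concludes. Proofs are in the appendices.

## 2 Environment and Target Estimands

### 2.1 The Environment of Study

Independent and identically distributed units are followed over a finite window $[0,\bar T)$. A unit has events at dates $T_1<T_2<\cdots$, and $N(t)$ counts those up to $t$. The researcher records those of the first $K\in\{2,3,\ldots,\infty\}$ events that fall within the window. Let $F$ and $f$ be the distribution function and density of $T_1$.

**Histories.** At a date $t$ by which $k\ge1$ events have occurred, the history is $(s,z)$, where
$$s=T_1,\qquad z=(T_2-T_1,\ldots,T_k-T_{k-1},\,t-T_k).$$
Write $|z|=z_1+\cdots+z_k$, so that $t=s+|z|$, and $z^j=(z_1,\ldots,z_j)$. Changing $s$ with $z$ fixed moves the whole history in calendar time.

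**Event rates.** Given an unobserved unit effect $\lambda$, the event rate is
$$\lambda\psi(t)\ \text{ before the first event},\qquad \lambda\psi(t)\varphi_k(s,z)\ \text{ after }k\text{ events}.\tag{1}$$
The distribution $G$ of $\lambda$ is any law on $[0,\infty)$ other than the point mass at zero. No moments are required. Let $\Psi(t)=\int_0^t\psi$.

### 2.2 Target Estimands

The target is the *structure* $(G,\psi,(\varphi_k)_{1\le k<K})$. With $\varphi_0=1$, it determines the incremental effect of each event on the log event rate:
$$\tau^{(k)}=\log\varphi_k(s,z)-\log\varphi_{k-1}(s,z_1,\ldots,z_{k-2},z_{k-1}+z_k).$$

I do not distinguish structures that differ only on null sets or by the rescaling $(\lambda,\psi)\mapsto(c\lambda,\psi/c)$. Two structures are *equivalent* if they generate the same law of the data. A structure is *identified* if no other admissible structure is equivalent to it.

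### 2.3 Observed Hazards

For $x>0$ define
$$M_k(x)=\mathbb E[\lambda^ke^{-\lambda x}],\qquad m_k(x)=M_{k+1}(x)/M_k(x).$$
These functions are finite, positive and analytic, and $M_k'=-M_{k+1}$. Cumulative exposure is $X_0=\Psi(s)$ and
$$X_k(s,z)=X_{k-1}(s,z^{k-1})+\int_0^{z_k}\psi(s+|z^{k-1}|+u)\,\varphi_k(s,z^{k-1},u)\,du .$$

The likelihood of a history depends on $\lambda$ through $\lambda^ke^{-\lambda X_k}$. Integrating out $\lambda$ gives $f=\psi M_1(\Psi)$. It also gives the observed hazard of the next event and its integral over the current spell:
$$h_k(s,z)=\psi(t)\,\varphi_k(s,z)\,m_k(X_k),\qquad H_k(s,z)=\log\frac{M_k(X_{k-1})}{M_k(X_k)}.\tag{2}$$
Two structures are equivalent exactly when they share $f$ and every $h_k$, $k<K$, almost everywhere.

## 3 Identification Limits with Unrestricted Effects

If effects may depend freely on the date, nothing can be learned about heterogeneity. Any observed law is reproduced by $\lambda\equiv1$, $\psi=f/(1-F)$ and $\varphi_k=h_k/\psi(t)$.

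Some ambiguity survives even with constant effects. For $\pi\in(0,1]$ and $\theta\ge0$, let $\Gamma(\pi,\theta)$ put mass $1-\pi$ at zero and mass $\pi$ on a gamma law with mean one and variance $\theta$. When $\theta=0$ the latter is the point mass at one. Call these laws and their rescalings the *gamma class*. Under $\Gamma(\pi,\theta)$,
$$m_k(x)=\frac{1+k\theta}{1+\theta x}\quad(k\ge1),\qquad a(t):=\frac{f(t)}{\pi-F(t)}=\frac{\psi(t)}{1+\theta\Psi(t)}.\tag{3}$$
Here $a$ is the first-event hazard among units with $\lambda>0$.

Without contagion, therefore, $h_k=(1+k\theta)a(t)$. The same law arises from $\Gamma(\pi,0)$, time effect $a$ and $\varphi_k=1+k\theta$. This is the classical Pólya equivalence.

## 4 Identifying Event-Specific Effects

### 4.1 Identifying Assumptions

**Assumption PEP (Parallel Effect Paths).** For each $k$, $\varphi_k(s,z)=\varphi_k(z)$.

PEP allows an event's effect to depend on its occurrence number, its horizon and all earlier gaps. It covers occurrence dependence, duration dependence and lagged duration dependence. It also covers self-exciting specifications such as $\varphi_k=1+\sum_{j\le k}w(t-T_j)$. Unlike the assumption of Norris Keiller (2026), it restricts the level of effects as well as their growth.

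**Assumption REG (Regularity).** The function $\psi$ is positive and continuous on $(0,\bar T)$, and $\Psi(t)<\infty$ for $t<\bar T$. Each $\varphi_k$ is positive and Borel, and $\int_0^{z_k}\varphi_k(z^{k-1},u)\,du<\infty$ whenever $|z|<\bar T$.

Effects may thus jump, or diverge integrably just after an event. From now on, admissible structures are those satisfying PEP and REG.

### 4.2 Sequential Imputation

The recovery of the structure proceeds in stages. Appendix A justifies the limit taken in Stage 0.

**Stage 0.** Let $y_k(t)=\psi(t)m_k(\Psi(t))$. When $k$ events have just occurred in quick succession, $h_k(s,z)$ is close to $\varphi_k(z)y_k(s)$. By PEP, the data therefore reveal $y_1$ and $y_2$ up to multiplicative constants. Moreover,
$$\frac{d}{dt}\log\frac{y_1(t)}{f(t)}=2y_1(t)-y_2(t).\tag{4}$$
The left side is known and the right side is linear in the two constants. They are determined unless $y_1$ and $y_2$ are proportional. Then $\psi$ is proportional to $f\exp(\int y_1)$, and $M_0(\Psi)=1-F$ determines $G$.

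**Stage $k$, for $1\le k<K$.** Given $G$, $\psi$ and the preceding stage, impute
$$X_k=M_k^{-1}\big(M_k(X_{k-1})e^{-H_k}\big),\qquad \varphi_k=\frac{h_k}{\psi(t)\,m_k(X_k)}.\tag{5}$$

Stage 0 fails only in the gamma class. For a candidate $\Gamma(\pi,\theta)$, put $A(t)=\int_0^ta$. Equation (3) gives $\psi=ae^{\theta A}$, and (5) returns
$$\Phi_k^\theta(s,z)=\frac{h_k(s,z)}{(1+k\theta)a(t)}\exp\Big\{\theta\sum_{j=1}^k\frac{H_j(s,z^j)}{1+j\theta}-\theta\big(A(t)-A(s)\big)\Big\}.\tag{6}$$
The remaining question is whether (6) can satisfy PEP for two values of $\theta$.

### 4.3 The Identified Set

**Definition 1 (Exceptional Laws).** A law is *exceptional* if there are $\pi\in(0,1]$, $\vartheta>0$ and $t_0\in[0,\bar T]$ with the following properties. On the window, $F<\pi$. The function $a=f/(\pi-F)$ is constant on $(t_0,\bar T)$. For each $1\le k<K$ and almost every $z$:

1. if $|z|<t_0$, then $h_k(s,z)=(1+k\vartheta)\,a(s+|z|)$ for all $s$;
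2. if $|z|>t_0$, then $h_k(s,z)$ does not depend on $s$.

The case $t_0=\bar T$ is the Pólya process with an arbitrary clock. The case $t_0=0$ is a process whose observed hazards are time-homogeneous. It arises under gamma heterogeneity when exponential growth in $\psi$ exactly offsets the exit of high-risk units. Intermediate values of $t_0$ splice the two.

**Proposition 1 (Identification of True Contagion).** *Suppose PEP and REG hold and $K\ge3$.*

1. *The structure is identified if and only if the law of the data is not exceptional.*
2. *Every structure with $G$ outside the gamma class is identified.*
3. *If the law is exceptional, the identified set consists of the structures*
$$\mathcal S_\theta=\big(\Gamma(\pi,\theta),\ ae^{\theta A},\ (\Phi_k^\theta)_k\big),\qquad\theta\in\Theta,$$
*where $\Theta=[0,\infty)$ if $a$ is constant on $(0,\bar T)$, and $\Theta=\{0,\vartheta\}$ otherwise.*

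The proof is in Appendix A. Gamma heterogeneity alone does not cause failure. Unless $a$ is constant on a final stretch of the window, the Pólya process is the only exception.

### 4.4 Why Three Events Are Needed

Parts 1 and 2 are false when $K=2$. Let $M(x)=\frac e4\exp(-\sqrt{1+x})$ and $L(x)=\int_x^\infty M$. The function $L$ is completely monotone, meaning $(-1)^jL^{(j)}\ge0$ for all $j$, and $L(0)=1$. By Bernstein's theorem (Feller 1971, XIII.4), any such function is the Laplace transform of a probability law $G$. This $G$ is outside the gamma class, since $m_1(x)=1/(2\sqrt{1+x})$.

Take $\Psi(t)=e^{2t}-1$ and $\varphi_1(z)=4-2e^{-z}$. Then $1+X_1=(2e^t-e^s)^2$, and (2) gives $h_1=2e^t$.

Now put $B(x)=\int_0^x1/M$, $\tilde L=L\circ B^{-1}$, $\tilde\Psi=B\circ\Psi$ and $\tilde\varphi_1=1$. We have
$$(-1)^j\tilde L^{(j)}\circ B=\Big(-M\frac{d}{dx}\Big)^jL\ \ge 0,$$
because products of completely monotone functions are completely monotone. So $\tilde L$ is also the Laplace transform of a probability law. The two structures share $F$. Since $-\tilde L'(\tilde\Psi)=M(\Psi)^2$, they also share $h_1=2e^t$.

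Two events therefore cannot distinguish this structure, in which the first event at least doubles risk, from one with no contagion. The law is not exceptional, since with three events the first structure is identified and part 3 would otherwise place its $G$ in the gamma class: the sufficiency argument of Appendix A, together with (4), is not needed for this, as $h_1=2e^t$ is neither free of $s$ nor a constant multiple of any $f/(\pi-F)$ on an interval.

To check the last claim, note that $f=\frac e2e^{2t}\exp(-e^t)$ and $1-F=\frac e2(1+e^t)\exp(-e^t)$. Proportionality to $e^t$ would require $\pi-F$ to be a constant multiple of $e^t\exp(-e^t)$, which is impossible.

## 5 Occurrence Dependence

### 5.1 Identification from Two Events

**Assumption OCC (Occurrence Dependence).** $\varphi_k\equiv\beta_k$ for constants $\beta_k>0$, with $\beta_0=1$.

ACP's model is the case $\beta_k=\beta^k$. Under OCC, continuity of a positive integrable $\psi$ is no restriction for identification, since $\Psi$ is smooth when time is measured by $F(t)$.

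For $s<t$, define the observable densities
$$\begin{aligned}p_k(s,t)\,ds&=\Pr(T_k\in ds,\ T_{k+1}>t),\\ f_k(s,t)\,dt&=\Pr(N(s)=k-1,\ T_k\in dt),\\ q_k(s,t)\,dt&=\Pr(N(s)=k-1,\ T_{k+1}\in dt).\end{aligned}$$
With $\kappa_k=\beta_{k-1}/\beta_k-1$, Appendix B shows that for every $G$,
$$\frac{f_k(s,t)+\kappa_kq_k(s,t)}{p_k(s,t)}=\frac{\psi(t)}{\psi(s)}.\tag{7}$$
This is an exact parallel-trends relation: after correction, every event count displays the same time effect.

The right side of (7) multiplies across adjacent intervals. Taking $k=1$ and dropping subscripts, for all $s<t<u$,
$$d_0+\kappa_1d_1+\kappa_1^2d_2=0,\tag{8}$$
where
$$\begin{aligned}d_0&=f(u)\big[f(t)p(s,u)-p(s,t)p(t,u)\big],\\ d_1&=\big[q(s,t)f(u)+f(t)q(t,u)\big]p(s,u)-q(s,u)p(s,t)p(t,u),\\ d_2&=q(s,t)q(t,u)p(s,u).\end{aligned}$$

**Proposition 2 (Identification of Occurrence Dependence).** *Restrict attention to structures satisfying REG and OCC.*

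1. *If $K=2$, then $(G,\psi,\beta_1)$ is identified with one exception. For each $\pi$ and $\theta>0$, the structures $(\Gamma(\pi,\theta),\psi,1)$ and $(\Gamma(\pi,0),\psi/(1+\theta\Psi),1+\theta)$ are equivalent to each other and to no others.*
2. *If $K\ge3$ and the model imposes $\beta_k=\beta^k$, then $(G,\psi,\beta)$ is always identified.*

### 5.2 The Sequential Comparison Estimator

For $r\in[0,\bar T]^3$, let $D_j(r)$ be the integral of $d_j$ over $\{s<t<u,\ s\le r_1,\ t\le r_2,\ u\le r_3\}$. For $r\in[0,\bar T]^2$, integrate over $\{s<t,\ s\le r_1,\ t\le r_2\}$ to define
$$U_k(r)=\int(p_kf_1-p_1f_k),\qquad V_k(r)=\int p_kq_1,\qquad W_k(r)=\int p_1q_k .$$
Equating (7) at counts $1$ and $k$ gives
$$U_k+\kappa_1V_k=\kappa_kW_k.\tag{9}$$

In every product above, each date is a density argument exactly once. Each product therefore integrates to the probability of an ordering of the event dates of two or three independent units. For units $i,j,l$, for example,
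$$\begin{aligned}V_k(\bar T,\bar T)&=\Pr\big(T_{ik}<T_{j1},\ T_{j2}<\min(T_{i,k+1},\bar T)\big),\\ D_2(\bar T,\bar T,\bar T)&=\Pr\big(T_{i1}<T_{j1},\ T_{j2}<T_{l1},\ T_{l2}<\min(T_{i2},\bar T)\big).\end{aligned}$$
Let hats denote the corresponding frequencies among all ordered pairs or triples in a sample of $n$ units. Let $\|\cdot\|$ be the $L^2$ norm in $r$.

**Definition 2 (Sequential Comparison Estimator).**

**Stage 1.** Choose $(\hat\kappa_1,\hat\nu)\in\mathbb R^2$ to minimise $\|\hat D_0+\kappa\hat D_1+\nu\hat D_2\|^2$.

**Stage $k$, for $2\le k<K$.** Set $\hat\kappa_k=(\hat U_k+\hat\kappa_1\hat V_k)/\hat W_k$, evaluated at $(\bar T,\bar T)$.

**Aggregation.** Set $\hat\beta_k=\prod_{j\le k}(1+\hat\kappa_j)^{-1}$.

In ACP's model, add $\|\hat U_2+\kappa(\hat V_2-\hat W_2)\|^2$ to the Stage 1 criterion and set $\hat\beta=(1+\hat\kappa_1)^{-1}$.

**Proposition 3 (Root-$n$ Estimation).** *Suppose REG and OCC hold.*

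1. *Exclude the case in which $G$ is in the gamma class with $\theta(\beta_1-1)=0$. For each finite $k<K$, the vector $\sqrt n(\hat\beta_j-\beta_j)_{j\le k}$ converges to a centred normal law.*
2. *In ACP's model with $K\ge3$, exclude only the case in which $\beta=1$ and the positive part of $G$ is degenerate. Then $\sqrt n(\hat\beta-\beta)$ converges to a centred normal law.*

*In both cases the limiting covariance is consistently estimable.*

The estimator requires no bandwidth and estimates neither $G$ nor $\psi$.

## 6 Implementation Considerations

**Initial conditions.** The window must open at the start of the process, or at a date when effects reset, such as a contract renewal. Otherwise $k$ is mismeasured. Time-invariant covariates can be handled by conditioning on them.

**Proximity to the exceptions.** Proposition 3 is a pointwise result, and its approximation may be poor near the excluded cases. The Stage 1 Gram matrix should be reported with the estimates. I have not examined finite-sample performance.

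## 7 Conclusion

Parallel effect paths separate true contagion from multiplicative heterogeneity and nonstationarity, except for the laws in Definition 1. The result requires three events and neither covariates nor tail conditions. Under occurrence dependence the effects can also be estimated at the parametric rate. Estimation of general effect paths, and identification when effects vary with the unit or the date, remain open.

## A Proof of Proposition 1

**Lemma A.** *If $m_2/m_1$ is constant on an interval, then $G$ is in the gamma class.*

*Proof.* By analyticity, $m_2/m_1=1+c$ on all of $(0,\infty)$, and $c\ge0$ by Cauchy–Schwarz. Since $m_1'=m_1^2-m_1m_2$, we obtain $1/m_1=b+cx$ with $b\ge0$. Recall that $m_1=-(\log M_1)'$.

If $c=0$, then $b>0$ and $M_1\propto e^{-x/b}$. If $c>0$, then $M_1\propto(b+cx)^{-1/c}$. Because $\int_0^\infty M_1=\Pr(\lambda>0)\le1$, integrability at infinity forces $c<1$. Integrability at zero then forces $b>0$.

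In both cases $M_0=1-\int_0^xM_1$ is the Laplace transform of a rescaled $\Gamma(\pi,\theta)$, with $\theta=c/(1-c)$. ∎

Let $\mathcal S$ and $\tilde{\mathcal S}$ be distinct equivalent structures. By REG and dominated convergence, $X_k$, $h_k$ and $H_k$ are continuous in $s$ for each $z$. By Fubini's theorem, for almost every $z$ the equalities $h_k=\tilde h_k$ and $H_k=\tilde H_k$ therefore hold at every $s\in(0,\bar T-|z|)$. Also $f=\tilde f$ everywhere.

**Step 1: Anchoring at impact.** Fix $k\in\{1,2\}$. Consider the set of $z$ such that, for every $j\le k$,
$$z_j<\varepsilon,\qquad\int_0^{z_j}(\varphi_j+\tilde\varphi_j)(z^{j-1},u)\,du<\varepsilon .$$
Each successive section of this set contains an interval, so the set has positive measure. We may thus choose one such $z$ for each $\varepsilon$ in a sequence tending to zero, with $h_k(\cdot,z)=\tilde h_k(\cdot,z)$.

For each fixed $s$, along this sequence $X_k\to\Psi(s)$ and $\tilde X_k\to\tilde\Psi(s)$. By (2),
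$$\frac{\varphi_k(z)}{\tilde\varphi_k(z)}=\frac{\tilde\psi(s+|z|)\,\tilde m_k(\tilde X_k)}{\psi(s+|z|)\,m_k(X_k)}\longrightarrow\frac{\tilde y_k(s)}{y_k(s)}.$$
The left side does not involve $s$. Hence $\tilde y_k=\gamma_ky_k$ for a constant $\gamma_k>0$.

**Step 2: Reduction to the gamma class.** We have $y_1/f=M_2(\Psi)/M_1(\Psi)^2$ and $(\log M_k(\Psi))'=-y_k$. This proves (4). Subtracting (4) for the two structures gives
$$2(1-\gamma_1)y_1=(1-\gamma_2)y_2.\tag{A.1}$$

Suppose $\gamma_1=1$. Then $M_1(\Psi)/\tilde M_1(\tilde\Psi)$ is constant. Since $f=\psi M_1(\Psi)$, the time effects are proportional, and we rescale them to be equal. Now $M_0(\Psi)=1-F=\tilde M_0(\Psi)$, so the Laplace transforms agree on an interval and $G=\tilde G$. As $M_k$ is strictly decreasing, induction on $k$ in (5) gives $\varphi_k=\tilde\varphi_k$ almost everywhere. This contradicts distinctness.

Thus $\gamma_1\neq1$. By (A.1), $y_2/y_1$ is constant, and so is $\tilde y_2/\tilde y_1$. Lemma A gives $G=\Gamma(\pi,\theta)$ and $\tilde G=\Gamma(\tilde\pi,\tilde\theta)$ after rescaling. This proves part 2.

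By (3), $y_1=(1+\theta)f/(\pi-F)$. Hence $(\pi-F)/(\tilde\pi-F)$ is constant. Since $F$ is strictly increasing, $\pi=\tilde\pi$. Then $\gamma_1=(1+\tilde\theta)/(1+\theta)$, so $\theta\ne\tilde\theta$. The two structures share the positive continuous function $a$.

**Step 3: Comparing two imputations.** By (2) and (3), $\partial_{z_k}\log(1+\theta X_k)=\theta h_k/(1+k\theta)$ almost everywhere. Since $1+\theta\Psi=e^{\theta A}$,
$$1+\theta X_k=\exp\Big\{\theta A(s)+\theta\sum_{j\le k}\frac{H_j}{1+j\theta}\Big\}.\tag{A.2}$$
Substituting into (2) shows that $\varphi_k=\Phi_k^\theta$. Likewise $\tilde\varphi_k=\Phi_k^{\tilde\theta}$, for almost every $z$ and all $s$.

Put $c_j=(1+j\theta)(1+j\tilde\theta)$. Taking logarithms in (6) and subtracting,
$$\log\frac{\varphi_k(z)}{\tilde\varphi_k(z)}=\log\frac{1+k\tilde\theta}{1+k\theta}+(\theta-\tilde\theta)J_k(s,z),\qquad J_k=\sum_{j\le k}\frac{H_j}{c_j}-A(t)+A(s).$$
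So $J_k$ is free of $s$ for almost every $z$.

For rational $s,s'$, the difference $J_k(s,z)-J_k(s',z)$ is absolutely continuous in $z_k$ and vanishes almost everywhere. Its derivative in $z_k$ therefore vanishes almost everywhere. The derivative of $J_k$ is $h_k/c_k-a(t)$, which is continuous in $s$. It follows that there is a function $g_k$ with
$$h_k(s,z)=c_k\big(a(s+|z|)+g_k(z)\big)\tag{A.3}$$
for almost every $z$ and all $s$.

**Step 4: Both variances are positive.** Suppose $\theta\tilde\theta>0$. Insert (A.3) into $\varphi_1=\Phi_1^\theta$ and collect the factors that depend on $z$ alone. For almost every $z$ there is $C(z)>0$ such that
$$1+\frac{g_1(z)}{a(t)}=C(z)\exp\big\{-\theta\tilde\theta\,(A(t)-A(t-z))\big\},\qquad t\in(z,\bar T).$$

If $a$ is not constant, it takes distinct values $a_1,a_2,a_3$ at some dates $t_1,t_2,t_3$. Choose $w\ne0$ with $\sum_iw_i=\sum_iw_i/a_i=0$. Then
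$$\sum_iw_i\exp\big\{-\theta\tilde\theta\,(A(t_i)-A(t_i-z))\big\}=0$$
for almost every small $z$, and by continuity for all small $z$. Differentiating at zero gives $\sum_iw_ia_i=0$.

The matrix with rows $(1/a_i,\,1,\,a_i)$ is a row-scaled Vandermonde matrix and is nonsingular. This forces $w=0$, a contradiction. So $a$ is constant. By (A.3), the law is exceptional with $t_0=0$.

**Step 5: One variance is zero.** Suppose $\tilde\theta=0$ and $\theta=\vartheta>0$. By (6) and (A.3),
$$\tilde\varphi_k(z)=(1+k\vartheta)\big(1+g_k(z)/a(t)\big),\qquad t\in(|z|,\bar T).$$
Let $t_0$ be the infimum of those $r\in[0,\bar T]$ for which $a$ is constant on $(r,\bar T)$.

If $|z|<t_0$, then $a$ varies over $(|z|,\bar T)$, so $g_k(z)=0$. If $|z|>t_0$, then (A.3) is free of $s$. The law is therefore exceptional.

**Step 6: The converse and the identified set.** Let the law be exceptional. We first check that $\Phi_k^\theta$ is free of $s$, for almost every $z$, whenever $\theta\in\Theta$.

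If $a$ is constant, then $h_k$, $H_j$ and $A(t)-A(s)$ are all free of $s$, so every $\theta\ge0$ works. In general, Definition 1 makes $h_k/a(t)$ free of $s$, which handles $\theta=0$. For $\theta=\vartheta$, the exponent in (6) is $\vartheta$ times the integral of $h_j/(1+j\vartheta)-a$ along the history. This integrand is zero until $t_0$ has elapsed since the first event, and is free of $s$ thereafter. So $\theta=\vartheta$ also works.

The resulting effects are positive and Borel. They inherit local integrability from $h_k$, after being set to one on a null set of gap vectors if necessary. Hence $\mathcal S_\theta$ is admissible.

Next we check that $\mathcal S_\theta$ generates the given law. Its first-event survival function is $1-\pi+\pi e^{-A}=1-F$. Let $\Lambda_k$ be the right side of (A.2). Equation (6) says that
$$\psi(t)\varphi_k=\frac{h_k\Lambda_k}{1+k\theta},\qquad\text{so}\qquad\partial_{z_k}\Lambda_k=\theta\psi(t)\varphi_k .$$
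By induction, the exposure under $\mathcal S_\theta$ satisfies $1+\theta X_k=\Lambda_k$. By (2) and (3), its hazards are $h_k$. Since $\Theta$ has at least two elements, the structure is not identified. With Steps 1–5, this proves part 1.

Finally, any structure generating the law differs from at least one of those just constructed. Steps 2 and 3 show that it equals $\mathcal S_\theta$ for some $\theta\ge0$. If $\theta\notin\{0,\vartheta\}$, Step 4 applied to $\mathcal S_\theta$ and $\mathcal S_\vartheta$ shows that $a$ is constant. This proves part 3. ∎

## B Proof of Proposition 2

**Step 1: The identity (7).** Condition on $\lambda$. Put $\Delta=\Psi(t)-\Psi(s)$ and $\omega=\lambda\beta_{k-1}\Pr(N(s)=k-1\mid\lambda)$. The conditional densities are
$$p_k=\omega\psi(s)e^{-\lambda\beta_k\Delta},\qquad f_k=\omega\psi(t)e^{-\lambda\beta_{k-1}\Delta},$$
$$q_k=\omega\psi(t)\,\lambda\beta_k\int_0^\Delta e^{-\lambda\beta_{k-1}v-\lambda\beta_k(\Delta-v)}\,dv .\tag{B.1}$$
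Evaluating the integral gives
$$\kappa_kq_k=\omega\psi(t)\big(e^{-\lambda\beta_k\Delta}-e^{-\lambda\beta_{k-1}\Delta}\big).$$
Hence $\psi(s)(f_k+\kappa_kq_k)=\psi(t)p_k$. This equation is linear in the densities, so it survives integration over $\lambda$. The integrated densities are positive and continuous on $0<s<t<\bar T$. This proves (7), (8) and (9).

**Step 2: The rank condition.** Write $\beta=\beta_1$, $\kappa=\kappa_1$ and $m=m_1$.

**Claim.** *If $d_1$ and $d_2$ are linearly dependent, then $G$ is in the gamma class with $\theta(\beta-1)=0$. The only constants $\kappa'$ with $d_0+\kappa'd_1+\kappa'^2d_2\equiv0$ are then $\kappa$ and $-\theta/(1+\theta)$.*

Let $\rho=q/(f+\kappa q)$. By (7), the quadratic in (8) evaluated at $\kappa+\varepsilon$ equals a positive function of $(s,t,u)$, free of $\varepsilon$, times
$$\big(1+\varepsilon\rho(s,t)\big)\big(1+\varepsilon\rho(t,u)\big)-\big(1+\varepsilon\rho(s,u)\big).$$
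Since $d_2>0$, linear dependence means that for some constant $\eta$,
$$\rho(s,u)=\rho(s,t)+\rho(t,u)+\eta\,\rho(s,t)\rho(t,u).\tag{B.2}$$
The roots of the quadratic are then $\kappa$ and $\kappa+\eta$.

Change coordinates to $x=\Psi(s)$ and $y=\Psi(t)$, and put $w=x+\beta(y-x)$. By (B.1),
$$\rho(x,y)=\frac{\beta\int_x^yM_2\big(\beta y+(1-\beta)v\big)\,dv}{M_1(w)},\qquad1-\kappa\rho=\frac{M_1(y)}{M_1(w)}.$$
This expression is smooth up to the diagonal, where it vanishes. Differentiation gives
$$\partial_x\rho=-\beta m(w)(1-\kappa\rho),\qquad\partial_y\rho(x,x)=\beta m(x).$$

Differentiate (B.2) in its first argument and let that argument rise to the second. After relabelling,
$$m(w)\big(1-\kappa\rho(x,y)\big)=m(x)\big(1+\eta\rho(x,y)\big).\tag{B.3}$$
Differentiating (B.3) in $y$ at $y=x$ gives $m'=(\kappa+\eta)m^2$. So $m_2/m_1$ is constant on an interval, and Lemma A applies. Rescale so that $G=\Gamma(\pi,\theta)$. By (3), $\kappa+\eta=-\theta/(1+\theta)$.

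Suppose $\theta>0$. Substituting (3) into (B.3) yields
$$\frac{\rho}{1-\kappa\rho}=\frac{(1+\theta)(w-x)}{1+\theta w}.$$
Multiply by $\kappa$ and add one. Use $\kappa(w-x)=y-w$ and $M_1(x)\propto(1+\theta x)^{-1-1/\theta}$. The result is
$$(1+\zeta)^{1+1/\theta}=1+(1+1/\theta)\zeta,\qquad\zeta=\frac{\theta(y-w)}{1+\theta w}>-1 .$$
Strict convexity of the left side forces $\zeta=0$. Thus $w=y$ and $\beta=1$, which proves the claim.

**Step 3: Identification.** Consider two equivalent structures. If $\beta_1=\tilde\beta_1$, then (7) makes their time effects proportional. After rescaling, $M_0(\Psi)=1-F$ gives $G=\tilde G$.

If $\beta_1\ne\tilde\beta_1$, then (8) has two distinct constant roots, so $d_1$ and $d_2$ are dependent. Applying the claim to both structures gives $\tilde\beta_1=1+\theta$ and $\beta_1=1+\tilde\theta$. At least one variance is positive, say $\theta>0$. Then $\beta_1=1$ and $\tilde\theta=0$.

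Equality of the hazards $h_1$ gives $\pi=\tilde\pi$, and (3) gives $\tilde\psi=\psi/(1+\theta\Psi)$. Conversely, Section 3 shows that these two structures are equivalent. This proves part 1.

For part 2, only this pair needs to be separated. Under $\beta_k=\beta^k$, the first structure has $h_2=(1+2\theta)a$ and the second has $h_2=(1+\theta)^2a$. These differ because $\theta>0$. ∎

## C Proof of Proposition 3

**Step 1: The population problem.** By (8), the Stage 1 population criterion vanishes at $(\kappa_1,\kappa_1^2)$. The functions $D_j$ are distribution functions of signed measures with continuous densities $d_j$. Hence $D_1$ and $D_2$ are linearly dependent in $L^2$ only if $d_1$ and $d_2$ are linearly dependent.

Under the condition of part 1, the claim in Appendix B therefore makes the Gram matrix nonsingular. Since $W_k(\bar T,\bar T)>0$, equation (9) shows that the later stages return $\kappa_k$ at population values.

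In ACP's model, $\kappa_2=\kappa_1$, so the added term also vanishes at the truth. The stacked regressors are $(D_1,V_2-W_2)$ and $(D_2,0)$. They are independent if $D_1$ and $D_2$ are independent, or if $V_2-W_2\ne0$. The latter holds whenever $q_1/p_1\not\equiv q_2/p_2$.

By the claim, two cases remain under the condition of part 2. Write $R=\psi(t)/\psi(s)$.

- If $\beta=1$ and $\theta>0$, then (B.1) gives $q_k/p_k=R\,\Delta\,m_k(\Psi(t))$, and $m_2>m_1$.
- If $\beta\ne1$ and $\theta=0$, then (B.1) gives $\kappa_1q_k/p_k=R\big(1-\exp\{-\beta^{k-1}(1-\beta)\Delta\}\big)$, which differs between $k=1$ and $k=2$.

The stacked Gram matrix is nonsingular in both cases.

**Step 2: Sampling error.** Each of $\hat D_j(r)$, $\hat U_k(r)$, $\hat V_k(r)$ and $\hat W_k(r)$ averages a kernel over all ordered triples or pairs. These kernels are signed sums of at most three indicators. By Fubini's theorem, their means under independent draws are the corresponding population functions.

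Every inner product in the normal equations is therefore a V-statistic of order at most six. Its kernel is bounded, and its kernel mean is the population inner product. A V-statistic with a bounded kernel differs from its kernel mean by the sample average of its centred first-order projection plus $O_p(1/n)$ (Hoeffding 1948). Finitely many such statistics are jointly asymptotically normal.

By Step 1, the estimators are differentiable functions of these statistics near their population values, and those functions return the true parameters. The delta method gives both limits.

The covariance of any two first-order projections is itself the mean of a bounded kernel in finitely many independent units. Its V-statistic is consistent. Combining these estimates with the estimated derivatives gives a consistent covariance estimator. ∎
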